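# Explicit distribution of domain sizes and correlations between domains in the coarsening Potts chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the long time distribution of domain sizes of the zero temperature $q$-state Potts chain as a sum of exponentials with explicit rates and amplitudes. The sum converges absolutely for every positive size and every $1<q<\infty$. Its first term is the tail predicted by Derrida and Zeitak. From it we derive all the corrections to that tail and a convergent formula for every moment. We also give a large $q$ approximation that is uniform in the size. Lastly, we prove that the sizes of two domains $n$ steps apart are anticorrelated for large $n$, and we find the exact exponential rate at which their covariance decays.

## 1 Introduction

A Potts chain quenched to zero temperature breaks into domains whose typical length grows like $t^{1/2}$ [1]. In units of the mean length, their sizes acquire a limiting distribution $g(x;q)$.

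Derrida and Zeitak [2], building on [3], expressed $g(x;q)$ through two infinite series of multiple integrals. They could expand these in several limits, but could not evaluate them for general $x$ and $q$, nor extract the moments. They predicted a tail $g\simeq e^{-A(q)x+B(q)}$, using an unproved analytic continuation for $q>2$. They also showed that adjacent domains are correlated, contrary to the independent interval approximation [4].

The domain walls are now known to form a Pfaffian point process [5]. For $q\ge2$ they are the particles of a coalescence-annihilation model. For $q=2$ they have the law of the bulk real eigenvalues of the real Ginibre ensemble [5, 6], so our results apply to these systems too.

FitzGerald, Tribe and Zaboronski [7] proved the predicted tail for the twice integrated distribution, at each fixed $q$, with relative error $o(1)$. Bothner and Jaconelli [8] derived asymptotics of this type for Fredholm Pfaffians by Riemann–Hilbert methods. For $q=\infty$, joint laws of consecutive domains are studied in [9, 10]. To our knowledge, no explicit expression has been given for the whole distribution at finite $q$, for its moments, or for the decay of correlations between distant domains.

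Here we answer these three questions. The main result is the series (17) for $g(x;q)$, an identity valid for all $x>0$. The moments are given by (19). For the sizes $x_0,x_1,\dots$ of successive domains we prove, for every $1<q\le\infty$,
$$\langle x_0x_n\rangle-1\sim-\Gamma\left(\frac{q-1}{qs_*-1}\right)^{n+1}\qquad(n\to\infty),$$
with explicit constants $\Gamma>0$ and $s_*\approx7.3$ that do not depend on $q$.

Our method draws on three known ideas.

- The splitting into even and odd determinants was used for the persistence problem by Dornic and by Dornic and Conte [11].
- Equation (8) is a version of the Geronimo–Case–Borodin–Okounkov identity [12, 13]. We prove it by Böttcher's argument [14].
- Expansions over the zeros of a symbol, with Cauchy determinants as weights, are known for other Wiener–Hopf and Hankel determinants [15].

Section 2 puts the formula of [2] in a suitable form, and section 3 derives the series. Section 4 treats the moments and the limits of large $x$ and large $q$. Section 5 treats the correlations, using an analytic continuation established in the appendix.

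## 2 Domain walls and the even and odd determinants

Each spin copies each of its two neighbours at rate 1, and the initial colours are independent and uniform. We set
$$s=1/q,\qquad m=2s-1,\qquad z=4s(1-s)=1-m^2. \tag{1}$$

We take two facts from [2]. First, the walls at finite $q$ are obtained from those at $q=\infty$ by erasing each one independently with probability $s$. This also defines the model for non-integer $q>1$. The probability that $N$ consecutive spins agree is therefore the polynomial $Q_N=\langle s^{n}\rangle$, where $n$ counts the $q=\infty$ walls between them. Second,
$$Q_N^2=\det\left(1+\tfrac z4\,Tc\right). \tag{2}$$
Here $T$ is the antisymmetric $N\times N$ matrix whose nonzero entries above the diagonal are $T_{i,i+1}=1$ and $T_{1,N}=\lambda=q-1$. The matrix $c$ has entries $c_{ij}=c(j-i)$, with
$$c(r)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\sin\theta\,\sin r\theta}{1-\cos\theta}\,e^{-4t(1-\cos\theta)}\,d\theta .$$

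Take $N\ge4$ even. Both $T$ and $c$ exchange the vectors that are even and odd under $i\to N+1-i$. Hence $Tc$ has two diagonal blocks, of the form $-T'c'^{\,t}$ and $-T'^{\,t}c'$, and they contribute the same factor $P(\lambda)$ to (2). Both $Q_N$ and $P(q-1)$ are polynomials in $s$ equal to 1 at $s=1$, so they coincide.

On each block the term in $\lambda$ has rank one. Thus $P$ is affine in $\lambda$ at fixed $z$, and
$$Q_N=\frac{1+\lambda}2P(1)+\frac{1-\lambda}2P(-1)=\frac{P(1)+mP(-1)}{2s}.$$

Define $(\Delta f)_i=f_{i+1}-f_i$ and $(\Sigma f)_i=f_{i+1}+f_i$ for $1\le i<N$. Then $T=\Sigma^t\Delta$ on odd vectors when $\lambda=1$, and on even vectors when $\lambda=-1$. So $P(1)$ and $P(-1)$ are the determinants of $1+\frac z4\Delta c\,\Sigma^t$ on even and odd vectors respectively. This matrix has entries $\delta_{ij}-z\rho_t(j-i)$, where
$$\rho_t(r)=\frac{c(r+1)-c(r-1)}4=\frac1{2\pi}\int_{-\pi}^{\pi}\cos^2\frac\theta2\,\cos r\theta\;e^{-4t(1-\cos\theta)}\,d\theta .$$

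**The long time limit.** Let $t\to\infty$ with $N/\sqrt{2t}\to L$. Then $\sqrt{2t}\,\rho_t(u\sqrt{2t})$ tends uniformly to $\rho(u)=e^{-u^2/4}/\sqrt{4\pi}$. The expansions of the two determinants in principal minors are Riemann sums, dominated by Hadamard's inequality. Hence $Q_N$ tends to
$$Q(L;s)=\frac{D_+(L)+mD_-(L)}{2s},\qquad D_\pm(L)=\det(1-zK_\pm)_{(0,L/2)}, \tag{3}$$
where $K_\pm(x,y)=\rho(x-y)\pm\rho(x+y)$. This is the decomposition of [11], for the Gaussian kernel.

In this limit the $q=\infty$ walls form a stationary point process of density $1/\sqrt\pi$ [5]. The entire function $s\mapsto Q(L;s)$ is the generating function of their number in $(0,L)$. At finite $q$, the mean size $\ell$ and the distribution $g$ satisfy [2]
$$\ell=\frac{\sqrt\pi\,q}{q-1},\qquad Q(\ell x;1/q)=\int_x^\infty(y-x)\,g(y;q)\,dy . \tag{4}$$

## 3 The distribution as a sum of exponentials

Section 5 requires complex values of $s$. We therefore allow any $s$ with $\mathrm{Re}\,s\ne\frac12$, which means $z\notin[1,\infty)$. Let $\eta=\pm1$ be the sign of $\mathrm{Re}\,m$, so that $\sqrt{1-z}=\eta m$.

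### 3.1 Factorization

For real $k$, the function $\phi(k)=1-ze^{-k^2}$ avoids $(-\infty,0]$. It factorizes as $\phi=\phi_+\phi_-$, where
$$\phi_\pm(k)=\exp\int_0^\infty e^{\pm iku}v(u)\,du,\qquad v(u)=\frac1{2\pi}\int_{-\infty}^\infty e^{-iku}\log\phi(k)\,dk . \tag{5}$$
Here $v$ is an even Schwartz function, and $\phi_+$ is analytic and bounded in the upper half plane. We also define
$$\alpha=-\frac{v(0)}2=-\frac1{2\pi}\int_0^\infty\log(1-ze^{-k^2})\,dk=\frac{\mathrm{Li}_{3/2}(z)}{4\sqrt\pi}, \tag{6}$$
$$h(u)=\frac1{2\pi}\int_{-\infty}^\infty e^{iku}\,\phi_+(k)^2\,\frac{z}{e^{k^2}-z}\,dk . \tag{7}$$
Let $H_L$ be the operator on $(0,\infty)$ with kernel $h(L+x+y)$. Since $h$ is a Schwartz function, $H_L$ is trace class. It is analytic in $z$ and tends to zero in trace norm as $L\to\infty$.

Regard $\phi$ and $\phi_\pm$ as convolution operators on the line. Let $\Pi$ be the projection on $(0,\infty)$ and $J$ the reflection $x\to-x$. On the half line,
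$$1-zK_\pm=\Pi\phi(1\pm J)\Pi,\qquad(1-zK_\pm)^{-1}=\Pi\phi^{-1}(1\pm J)\Pi .$$
If $V$ is the operator with kernel $v(x-y)1_{x>y}$ on the half line, then $e^V=\phi_+\Pi$ and $e^{V^t}=\Pi\phi_-$. Using $J\phi_+=\phi_-J$ and $\Pi\phi_-^2J\Pi=0$, we find
$$e^{V^t}(1-zK_\pm)^{-1}e^V=1\pm\Pi\,\phi_-^2(\phi^{-1}-1)J\,\Pi=1\pm H_0 .$$

Now restrict $(1\pm H_0)^{-1}=e^{-V}(1-zK_\pm)e^{-V^t}$ to $(0,L/2)$ and take determinants. By Jacobi's identity for complementary minors, the left side gives $\det(1\pm H_L)/\det(1\pm H_0)$.

On the right side each factor can be restricted separately, because $V$ is triangular. On $(0,L/2)$ the operator $V+V^t$ has the smooth kernel $v(x-y)$ and is trace class. Hence $\det(e^{-V^t}e^{-V})=e^{-\mathrm{tr}(V+V^t)}=e^{\alpha L}$, and we obtain
$$D_\pm(L)=E_\pm\,e^{-\alpha L}\det(1\pm H_L),\qquad E_\pm=\frac1{\det(1\pm H_0)} . \tag{8}$$

Two relations fix the constants $E_\pm$. For $0<s<s'<\frac12$ we have
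$$0\le Q(L;s)\le Q(L;s')=O(e^{-\alpha(s')L}),\qquad\alpha(s')>\alpha(s).$$
The coefficient of $e^{-\alpha(s)L}$ in (3) must therefore vanish. This gives $E_+=\sqrt{1-z}\,E_-$, which extends to all $z\notin[1,\infty)$ by analyticity.

Next, $D_+D_-$ is the determinant of $1-z\rho(x-y)$ on an interval of length $L$. For small $z$, Kac's theorem [16] states that $e^{2\alpha L}D_+D_-\to\exp\int_0^\infty uv(u)^2du$. This limit is $E_+E_-$. Inserting
$$v(u)=-\sum_{n\ge1}\frac{z^n}{n}\,\frac{e^{-u^2/4n}}{\sqrt{4\pi n}},$$
we find that $C\equiv E_+$ is given for $|z|<1$ by
$$C=\exp\left\{\frac1{4\pi}\sum_{n\ge1}\frac{z^n}n\left[\sum_{l=1}^{n-1}\frac1{\sqrt{l(n-l)}}-\pi\right]\right\}. \tag{9}$$
The bracket is $O(n^{-1/2})$, so (9) is continuous up to $z=1$. Since $mE_-=\eta C$, equation (3) becomes
$$Q(L;s)=\frac{C}{2s}\,e^{-\alpha L}\big[\det(1+H_L)+\eta\det(1-H_L)\big]. \tag{10}$$

### 3.2 Summing over the poles

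For $z\neq0$, the integrand of (7) has simple poles at $k=i\kappa_j$ in the upper half plane. We define, for $j\in\mathbb Z$,
$$\kappa_j=\sqrt{2\pi ij-\log z}\quad(\mathrm{Re}\,\kappa_j>0),\qquad r_j=\left(\frac{\phi_+(i\kappa_j)}{2\kappa_j}\right)^2 . \tag{11}$$

Close the contour by large semicircles on which $|k|^2$ stays at distance at least 1 from every $|\kappa_j|^2$. On these, $z/(e^{k^2}-z)$ is uniformly bounded. It has Gaussian decay within an angle $\pi/8$ of the real axis, and elsewhere $e^{iku}$ decays exponentially when $u>0$. The arcs therefore do not contribute, and
$$h(u)=\sum_j2\kappa_jr_j\,e^{-\kappa_ju}\qquad(u>0).$$

Thus $H_L$ is a sum of rank one operators. As $\mathrm{Re}\,\kappa_j\sim\sqrt{\pi|j|}$, the sum converges in trace norm for $L>0$. Expanding over the finite subsets $S$ of $\mathbb Z$,
$$\det(1\pm H_L)=\sum_S(\pm1)^{|S|}\prod_{j\in S}\left(2\kappa_jr_je^{-\kappa_jL}\right)\det\left[\frac1{\kappa_i+\kappa_j}\right]_{i,j\in S}.$$
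Cauchy's formula evaluates the last determinant and leads to the weights and rates
$$w_S=\prod_{j\in S}r_j\prod_{\substack{i,j\in S\\ i<j}}\left(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\right)^2,\qquad\epsilon_S=\alpha+\sum_{j\in S}\kappa_j , \tag{12}$$
with $w_\emptyset=1$. Since $1/(\kappa_i+\kappa_j)=\int_0^\infty e^{-\kappa_ix}e^{-\kappa_jx}dx$, the Gram–Hadamard inequality gives
$$|w_S|\le\prod_{j\in S}\frac{|r_j\kappa_j|}{\mathrm{Re}\,\kappa_j}\le M^{|S|}, \tag{13}$$
with $M$ locally bounded in $z$. Equation (10) now reads
$$Q(L;s)=\frac Cs\sum_{S:\ (-1)^{|S|}=\eta}w_S\,e^{-\epsilon_SL}. \tag{14}$$
The sum is dominated by $|e^{-\alpha L}|\prod_j(1+Me^{-L\,\mathrm{Re}\,\kappa_j})$, which is finite for every $L>0$. Since $|\kappa_j|/\mathrm{Re}\,\kappa_j$ is bounded, we may differentiate (14) in $L$ term by term.

### 3.3 The result for real $q$

For $0<z<1$, we insert the series for $v$ in (5) and use $ze^{\kappa_j^2}=1$. This gives
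$$r_j=\frac1{4\kappa_j^2}\exp\left[-\sum_{n\ge1}\frac{\mathrm{erfc}(\kappa_j\sqrt n)}n\right]. \tag{15}$$
Here $|\arg\kappa_j|\le\pi/4$, so each ratio in (12) has modulus at most 1. Moreover $\mathrm{Re}\,\kappa_j\ge\sqrt{\pi|j|}$ and $|\mathrm{erfc}(\kappa_j\sqrt n)|\le1/(\sqrt{\pi n}\,\mathrm{Re}\,\kappa_j)$. Uniformly in $z$, we therefore have
$$|w_S|\le\prod_{j\in S}|r_j|,\qquad|r_j|\le\frac{e^{1/\sqrt{|j|}}}{8\pi|j|}\quad(j\ne0). \tag{16}$$

It remains to reach $q=2$, where $z=1$ and $\kappa_0=0$. The identity $\mathrm{erfc}\,u=\frac2\pi\int_0^{\pi/2}e^{-u^2/\sin^2\theta}d\theta$ turns (15) into
$$\log r_0=\frac2\pi\int_0^{\pi/2}\log\frac{1-e^{-y}}{y}\,d\theta,\qquad y=\frac{\kappa_0^2}{\sin^2\theta}.$$
So $r_0\to1$ as $q\to2$. By (16), we may pass to the limit in (14) from either side.

Differentiating (4) twice gives the main result. **For all $1<q<\infty$ and all $x>0$,**
$$\boxed{\,g(x;q)=qC\sum_S w_S\,A_S^2\,e^{-A_Sx},\qquad A_S=\frac q{q-1}\Big[\tfrac14\mathrm{Li}_{3/2}(z)+\sqrt\pi\sum_{j\in S}\sqrt{2\pi ij-\log z}\Big]\,} \tag{17}$$
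Here $z=4(q-1)/q^2$, and $C$ and $w_S$ are given by (9), (12) and (15). The sum converges absolutely. It runs over the finite subsets of $\mathbb Z$ with an **even** number of elements if $q<2$, and with an **odd** number if $q>2$.

For $q=2$ either parity may be used, with $r_0=1$. The index 0 then affects neither weights nor rates. Equivalently, one sums over all finite sets of nonzero integers, with
$$A_S=\tfrac12\zeta(3/2)+2\pi\sum_{j\in S}(1+i\,\mathrm{sgn}\,j)\sqrt{|j|}\qquad(q=2). \tag{18}$$

## 4 Moments and limiting regimes

### 4.1 Moments

By (4), $\langle x^n\rangle=n(n-1)\int_0^\infty x^{n-2}Q(\ell x;1/q)\,dx$ for $n\ge2$. By (16), the sum of the moduli of the terms of (14) is at most a constant times
$$e^{-\alpha L}\exp\left[\frac1{4\pi}\sum_{j\ge1}\frac{e^{-L\sqrt{\pi j}}}j\right].$$
This is $O(L^{-1/(2\pi)})$ as $L\to0$ and decays exponentially as $L\to\infty$. We may therefore integrate term by term, and we obtain the absolutely convergent series
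$$\langle x^n\rangle=n!\;qC\sum_S\frac{w_S}{A_S^{\,n-1}}\qquad(n\ge2), \tag{19}$$
over the same sets $S$ as in (17).

### 4.2 Large $x$

Only finitely many $A_S$ have real part below a given bound, so (17) is also a complete asymptotic expansion. Since $\mathrm{Re}\,\kappa_j$ increases with $|j|$, the leading set $S_0$ is easily identified.

- For $q\le2$, $S_0=\emptyset$, which gives $A=\ell\alpha$ and $e^B=qCA^2$.
- For $q>2$, $S_0=\{0\}$, which gives $A=\ell(\alpha+\kappa_0)$ and $e^B=qCr_0A^2$.

These are the constants of [2], including those obtained there by analytic continuation. The next terms come from $S_1=\{0,1\}$ for $q\le2$, or $S_1=\{1\}$ for $q>2$, and from its mirror image $-S_1$. Hence
$$g(x;q)=e^{-Ax+B}\left[1+2\,\mathrm{Re}\left(\beta e^{-\gamma x}\right)+O(e^{-\gamma'x})\right], \tag{20}$$
where
$$\gamma=A_{S_1}-A_{S_0},\qquad\beta=\frac{w_{S_1}A_{S_1}^2}{w_{S_0}A_{S_0}^2}\ne0,\qquad\gamma'>\mathrm{Re}\,\gamma .$$
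The density thus approaches its exponential tail through damped oscillations. For the Ising chain, $\gamma=2\pi(1+i)$, so their period is exactly the mean domain size.

### 4.3 Large $q$

The tail is Gaussian at $q=\infty$ and exponential at finite $q$. Neither the $1/q$ expansion of [2] nor the fixed $q$ asymptotics of [7] covers the crossover, but (10) does.

The factor $z/(e^{k^2}-z)$ in (7) is the Fourier transform of
$$W(u)=\sum_{n\ge1}z^n\frac{e^{-u^2/4n}}{\sqrt{4\pi n}},$$
which is positive and decreasing for $u>0$. By (5), $\phi_+^2=1+\int_0^\infty e^{iky}\omega(y)\,dy$ with $\int|\omega|\le z/(1-z)$. Therefore, uniformly in $u\ge0$,
$$h(u)=W(u)+\int_0^\infty\omega(y)W(u+y)\,dy=W(u)\,[1+O(z)].$$

Let $\tau=\mathrm{tr}\,H_L=\frac12\int_L^\infty h$, which is $O(z)$. The squared Hilbert–Schmidt norm of $H_L$ is $\int_L^\infty(u-L)h(u)^2du$. It is $O(\tau^2)$, because $(u-L)W(u)\le\int_L^uW$. Hence $\det(1\pm H_L)=1\pm\tau+O(\tau^2)$, and (10) gives
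$$Q(L;1/q)=\big[1+O(1/q)\big]\,e^{-\alpha L}\sum_{n\ge1}z^{n-1}\,\mathrm{erfc}\frac{L}{2\sqrt n}, \tag{21}$$
**uniformly in $L\ge0$**. The term $n=1$ is the $q=\infty$ law. For fixed $n$ and large $q$, term $n+1$ overtakes term $n$ at $L\sim2\sqrt{n(n+1)\log q}$.

## 5 Correlations between distant domains

### 5.1 A generating function

Fix $1<q\le\infty$, and let $X_1<X_2<\dots$ be the walls to the right of the origin. If $n_q(L)$ counts those in $(0,L)$, then
$$\int_0^\infty\sigma^{n_q(L)}\,dL=X_1+\sum_{n\ge1}(X_{n+1}-X_n)\,\sigma^n .$$
The origin falls in a domain chosen in proportion to its length, at a uniform position (the Palm inversion formula [17]). So $X_1$ has mean $\ell\langle x^2\rangle/2$, and $X_{n+1}-X_n$ has mean $\ell\langle x_0x_n\rangle$. Averaging and using the erasure rule of section 2, we get for $|\sigma|<1$
$$\frac{\langle x^2\rangle}2+\sum_{n\ge1}\langle x_0x_n\rangle\sigma^n=\frac1\ell\,G\!\left(\frac{1+(q-1)\sigma}q\right),\qquad G(s)=\int_0^\infty Q(L;s)\,dL . \tag{22}$$

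The function $G$ is analytic for $|s|<1$, since $|Q(L;s)|\le Q(L;|s|)$. The appendix shows that it is continued beyond this disc by
$$G(s)=\int_0^1Q(L;s)\,dL+\frac Cs\sum_{S:\ (-1)^{|S|}=\eta}w_S\,\frac{e^{-\epsilon_S}}{\epsilon_S}. \tag{23}$$
On the line $\mathrm{Re}\,s=\frac12$ one takes limits from the right, and no singularity arises from crossing that line. There is a simple pole $\sqrt\pi/(1-s)$ at $s=1$. Any other singularity requires one of the $\epsilon_S$ to vanish.

### 5.2 The first zero

For real $a$ and $b\ge0$, write $\sqrt{-a+ib}=R_a(b)+iI_a(b)$, so that
$$R_a(b)=\sqrt{\frac{\sqrt{a^2+b^2}-a}2},\qquad I_a(b)=\sqrt{\frac{\sqrt{a^2+b^2}+a}2}.$$
Both increase strictly with $b$, and $R_a(b)$ decreases with $a$. Since $R_a(b)/b=1/(2I_a(b))$ decreases with $b$, the function $R_a$ is subadditive. Define
$$f(a)=\frac1{2\pi}\int_0^\infty\log(1+e^{a-k^2})\,dk,\qquad F(a)=2R_a(\pi)-f(a). \tag{24}$$
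From $0\le\log(1+e^y)-\max(y,0)\le e^{-|y|}$ and $|a-k^2|\ge\sqrt a\,|k-\sqrt a|$ we get
$$\frac{a^{3/2}}{3\pi}\le f(a)\le\frac{a^{3/2}}{3\pi}+\frac1{\pi\sqrt a}\qquad(a>0). \tag{25}$$
We have $F'<0$, and (25) gives $F(5)>1.34-1.33>0$ and $F(5.5)<1.30-1.36<0$. So $F$ has a unique zero $a_*$, and we set
$$s_*=\tfrac12\left(1+\sqrt{1+e^{a_*}}\right),\qquad6.6<s_*<8.4 . \tag{26}$$

We claim that **for $1\le|s|\le s_*$ and $s\ne1$, the only rate in (23) that vanishes is $\epsilon_{\{0,1\}}$, and it does so only at $s=s_*$.**

Write $z=e^{a+i\theta}$. By complex conjugation we may assume $0\le\theta\le\pi$, with points $z>1$ understood as limits $\theta\to0^+$. Since $|z|\le4s_*(s_*+1)<e^6$, we have $a<6$. With $b_j=|2\pi j-\theta|$,
$$\kappa_j=R_a(b_j)+iI_a(b_j)\quad(j\ge1),\qquad\kappa_j=R_a(b_j)-iI_a(b_j)\quad(j\le0).$$
From (6), $\mathrm{Re}\,\alpha\ge-f(a)$ and $\mathrm{Im}\,\alpha\ge0$. The modulus of $\arg\phi(k)$ is at most $\pi$, and at most $\frac\pi2e^{a-k^2}$ when $k^2>a$. Hence
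$$\mathrm{Im}\,\alpha\le\frac{\sqrt a}2+\frac1{8\sqrt a}<\sqrt a\qquad(a\ge1). \tag{27}$$

The following five cases cover all possibilities.

1. *$S$ is empty.* Then $\epsilon_S=\alpha$. If $z$ is real and less than 1, $\alpha$ has the sign of $z\ne0$. Otherwise $\mathrm{Im}\,\alpha>0$.

2. *$S$ is nonempty and $a<1$.* Then $\mathrm{Re}\,s>\frac12$, since otherwise $|z|\ge4|s|^2>e$. So $|S|$ is even and $S$ contains some $j\ne0$. By (25), $\mathrm{Re}\,\epsilon_S\ge R_1(\pi)-f(1)>1-0.43>0$.

3. *$S$ is nonempty, $a\ge1$, and the indices are all $\ge1$ or all $\le0$.* Then $|\mathrm{Im}\sum_S\kappa_j|\ge\sqrt a$, and (27) gives $\mathrm{Im}\,\epsilon_S\ne0$.

4. *$S$ contains indices $i\le0<j$ with $j-i\ge2$.* Then $b_i+b_j\ge4\pi$. By subadditivity and (25), $\mathrm{Re}\,\epsilon_S\ge R_6(4\pi)-f(6)>1.9-1.7>0$.

5. *$S=\{0,1\}$.* If $\theta<\pi$, then $\mathrm{Im}\,\epsilon_S\ge I_a(2\pi-\theta)-I_a(\theta)>0$. If $\theta=\pi$, then $\epsilon_S=F(a)$, which vanishes only at $z=-e^{a_*}$. As $|S|$ is even, $\mathrm{Re}\,s\ge\frac12$, and so $s=s_*$.

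This proves the claim.

### 5.3 Decay of the covariance

For real $s$ near $s_*$ we have $\epsilon_{\{0,1\}}=F(\log[4s(s-1)])$, so the zero is simple. At $s_*$ we have $\kappa_1=\bar\kappa_0$ and $r_1=\bar r_0\ne0$, which gives
$$w_{\{0,1\}}=-|r_0|^2\left(\frac{I_{a_*}(\pi)}{R_{a_*}(\pi)}\right)^2<0 .$$
Also $C>0$ there: by (8) it is real and nonzero for $z<1$, and it equals 1 at $z=0$. The polar part of $G$ at $s_*$ is therefore $-\sqrt\pi\,\Gamma/(s_*-s)$, where
$$\Gamma=\frac{(s_*-1)\,C\,|w_{\{0,1\}}|}{\sqrt\pi\,(2s_*-1)\,|F'(a_*)|}>0, \tag{28}$$
with $C$ and $w_{\{0,1\}}$ evaluated at $z=-e^{a_*}$.

Let $\sigma_*=(qs_*-1)/(q-1)$. The argument of $G$ in (22) maps the disc $|\sigma|\le\sigma_*$ into $|s|\le s_*$. Consequently the series (22) differs from
$$\frac1{1-\sigma}-\frac{\Gamma}{\sigma_*-\sigma}$$
by a function analytic in a slightly larger disc. Cauchy's estimates then give, **for every $1<q\le\infty$** and some $\delta>0$,
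$$\boxed{\,\langle x_0x_n\rangle-1=-\Gamma\left(\frac{q-1}{qs_*-1}\right)^{n+1}\left[1+O(e^{-\delta n})\right]\,} \tag{29}$$

**Remark 1:** The constant $s_*$ is defined exactly by (24) and (26). The Sommerfeld approximation $f(a)\simeq\frac{a^{3/2}}{3\pi}\left(1+\frac{\pi^2}{8a^2}\right)$ gives $a_*\approx5.2$ and $s_*\approx7.3$. At large $n$, each further domain thus divides the covariance by about $7.3$ for $q=\infty$, and by about $13.6$ for $q=2$.

**Remark 2:** The connected pair correlation of the walls decays like a Gaussian in the distance [2]. By (29), correlations between domain sizes decay only exponentially in the number of domains.

## 6 Conclusion

The distribution of domain sizes is a convergent sum of exponentials, indexed by finite sets of zeros of $1-ze^{-k^2}$. The ranges $q<2$ and $q>2$ differ only through the parity of these sets, which accounts for the two forms of the tail found in [2]. The same sum gives the moments and, once continued to complex $q$, the decay of correlations between domains.

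We have shown that $\langle x_0x_n\rangle<1$ for all large $n$. Whether this holds for every $n\ge1$ remains open. One may also ask for a finite time version of (17), starting from the lattice kernel $\rho_t$ of section 2.

## Appendix: Continuation of $G(s)$

**The series near the line $\mathrm{Re}\,s=\frac12$.** Let $|s_0|\ge1$ and $s_0\ne1$. We need a disc around $s_0$ on which (14) holds with analytic $C$, $w_S$ and $\epsilon_S$, and with the uniform bounds
$$|w_S|\le M^{|S|},\qquad\mathrm{Re}\,\kappa_j\ge\sqrt{|j|}/M\quad(j\neq0). \tag{A1}$$
Off the line, section 3 provides this.

On the line we have $z(s_0)>1$. Continue the $\kappa_j$ from the side $\mathrm{Re}\,s>\frac12$. Only $\kappa_0$ reaches the imaginary axis, and it does so at a nonzero point. Put
$$\psi(k)=\frac{k^2+1}{k^2+\kappa_0^2}\,\phi(k)=(k^2+1)\,\frac{1-e^{-(k^2+\kappa_0^2)}}{k^2+\kappa_0^2}.$$
For $s$ near $s_0$, this even function is analytic and nonzero in a fixed strip $|\mathrm{Im}\,k|\le d$, where it is $1+O(k^{-2})$ at infinity.

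Define $\tilde v$ and $\psi_+$ from $\psi$ as in (5). Then $\tilde v(u)=O(e^{-d|u|})$, so $\psi_+(i\kappa)$ is bounded and analytic in $(s,\kappa)$ for $\mathrm{Re}\,\kappa>-d/2$. For $\mathrm{Re}\,s>\frac12$ we have $v-\tilde v=(e^{-|u|}-e^{-\kappa_0|u|})/|u|$, and therefore
$$\phi_+(i\kappa)=\frac{\kappa+\kappa_0}{\kappa+1}\,\psi_+(i\kappa),\qquad\alpha=\frac{1-\kappa_0-\tilde v(0)}2 .$$
These formulae continue $\alpha$ and the $r_j$ across the line, with the $r_j$ uniformly bounded. Inequality (13) still applies to sets not containing 0. Adding 0 to such a set multiplies its weight by $r_0\prod_j\big(\frac{\kappa_0-\kappa_j}{\kappa_0+\kappa_j}\big)^2$, whose factors are uniformly bounded. This proves (A1).

The sum $Z(L;s)=\sum_{|S|\ \mathrm{even}}w_Se^{-\epsilon_SL}$ is thus analytic near $s_0$. Every nonempty even set contains an index $j\ne0$, so $e^{\alpha L}Z(L;s_0)\to1$ as $L\to\infty$. The ratio $sQ/Z$, taken at one large value of $L$, then continues $C$. By the identity theorem, (14) holds for all $L>0$ on a full disc around $s_0$, with the continued quantities and even sets.

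**Matching the discs.** On any of these discs, and for $\mathrm{Re}\,p$ large,
$$\int_0^\infty e^{-pL}Q(L;s)\,dL=\int_0^1e^{-pL}Q(L;s)\,dL+\frac Cs\sum_Sw_S\,\frac{e^{-p-\epsilon_S}}{p+\epsilon_S}. \tag{A2}$$
By (A1), the right side is meromorphic in $p\in\mathbb C$, and it is analytic in $(p,s)$ wherever no denominator vanishes.

The left side does not depend on the disc. By uniqueness of continuation in $p$, the expressions attached to overlapping discs therefore agree. For $|s|<1$ the left side converges in a half plane containing $p=0$, and its value at $p=0$ is $G(s)$. Setting $p=0$ in (A2) thus gives the single-valued continuation (23).

**The point $s=1$.** In a small punctured disc around $s=1$, $z$ is small. There the $r_j$ are uniformly bounded, $|\arg\kappa_j|\le\pi/4$, and $\mathrm{Re}\,\kappa_j\ge1+\sqrt{|j|}$. The terms $S\ne\emptyset$ of (23) therefore have a bounded sum. This sum is single-valued, because a turn around $z=0$ only relabels the $\kappa_j$. Its singularity at $s=1$ is thus removable.

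Since $\alpha\sim(1-s)/\sqrt\pi$ and $C\to1$, the term $S=\emptyset$ gives the simple pole $\sqrt\pi/(1-s)$.

## References

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] B. Derrida and R. Zeitak, Phys. Rev. E **54**, 2513 (1996).

[3] B. Derrida, V. Hakim and V. Pasquier, J. Stat. Phys. **85**, 763 (1996).

[4] P. A. Alemany and D. ben-Avraham, Phys. Lett. A **206**, 18 (1995).

[5] R. Tribe and O. Zaboronski, arXiv:1009.4565; B. Garrod, M. Poplavskyi, R. Tribe and O. Zaboronski, Ann. Henri Poincaré **19**, 3635 (2018).

[6] P. J. Forrester, arXiv:1306.4106.

[7] W. FitzGerald, R. Tribe and O. Zaboronski, Ann. Probab. **50**, 2409 (2022); see also arXiv:1905.03754.

[8] T. Bothner and A. Jaconelli, arXiv:2511.23362.

[9] D. ben-Avraham and É. Brunet, J. Phys. A **38**, 3247 (2005).

[10] P. Śniady, arXiv:2602.20043.

[11] I. Dornic, arXiv:1810.06957; I. Dornic and R. Conte, arXiv:2603.28632.

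[12] J. S. Geronimo and K. M. Case, J. Math. Phys. **20**, 299 (1979); A. Borodin and A. Okounkov, Integral Equations Operator Theory **37**, 386 (2000).

[13] E. L. Basor and Y. Chen, Integral Equations Operator Theory **45**, 301 (2003); for Wiener–Hopf plus Hankel operators, E. L. Basor and T. Ehrhardt, arXiv:math/0502039.

[14] A. Böttcher, arXiv:math/0101008.

[15] A. Böttcher, Math. Nachr. **144**, 39 (1989); N. A. Slavnov, Theor. Math. Phys. **165**, 1262 (2010); G. Blower and Y. Chen, arXiv:1901.05788.

[16] M. Kac, Duke Math. J. **21**, 501 (1954).

[17] D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, vol. II, Springer (2008).
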